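\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Optimal bounds on the discrete spectrum of non-selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demuth, Hansmann and Katriel bounded a weighted sum over the eigenvalues of a relatively Schatten perturbation of a nonnegative operator, and asked whether the resulting accumulation rates are sharp. We determine exactly for which exponents an inequality of their form holds, including all endpoints and all Schatten classes. We also find the optimal power with which the lower bound of the numerical range enters the constant.
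\end{abstract}

\section{Introduction and Results}

Let $H_0$ be a selfadjoint operator in a complex separable Hilbert space, with $\sigma(H_0)=[0,\infty)$ and resolvent $G(\lambda)=(H_0-\lambda)^{-1}$. We study
$$H=H_0+M,\qquad \dom(H)=\dom(H_0),$$
where $MG(\lambda)$ belongs to the Schatten class $\mathbf S_p$ for some $p>0$. The set $\sigma_d(H)=\sigma(H)\setminus[0,\infty)$ consists of isolated eigenvalues, which we always repeat according to algebraic multiplicity. We suppose that, for some $\omega_0\ge0$,
\begin{equation}\label{num}
\Re\langle Hf,f\rangle\ge-\omega_0\|f\|^2,\qquad f\in\dom(H).
\end{equation}
For $\lambda\in\mc\setminus[0,\infty)$ and $r>0$ put
$$d(\lambda)=\dist(\lambda,[0,\infty)),\qquad \theta(\lambda)=\frac{d(\lambda)}{|\lambda|},\qquad
[r]^{a,b}=\begin{cases}r^a,&r\le1,\\ r^b,&r\ge1.\end{cases}$$
Our question is for which $q,a,b$ the resolvent bound
\begin{equation}\label{hyp}
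\|MG(\lambda)\|_{p}^p\le\frac{K}{\theta(\lambda)^{\alpha}\,[|\lambda|]^{s,t}},\qquad\lambda\in\mc\setminus[0,\infty),
\end{equation}
implies the eigenvalue inequality
\begin{equation}\label{goal}
\sum_{\lambda\in\sigma_d(H)}\theta(\lambda)^q\,[|\lambda|]^{a,b}\le CK .
\end{equation}
The exponents $q$, $a$ and $b$ govern accumulation on $(0,\infty)$, at $0$ and at infinity, respectively. The inequality gets stronger as $q$ and $a$ decrease and $b$ increases.

Demuth, Hansmann and Katriel \cite[Theorem 1]{DHK} assume that
$$\|MG(\mu^2)\|_p^p\le K_0\frac{|\mu+i|^\delta}{|\Im\mu|^\alpha|\mu|^\nu},\qquad \Im\mu>0,$$
with $\alpha,\delta,\nu\ge0$. Up to a constant factor this is (\ref{hyp}) with $s=\frac12(\alpha+\nu)$ and $t=s-\frac\delta2$, see (\ref{root}) below. In our notation they obtain (\ref{goal}), for $0<\tau<1$, with
\begin{equation}\label{old}
q=\alpha+1+\tau,\qquad a=\max(s+\tau,q/2),\qquad b=t-\tau,
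\end{equation}
and with $C$ of order $(1+\omega_0)^{a+p-t}$. They ask whether the resulting accumulation rates are sharp.

Their proof uses a theorem of Borichev, Golinskii and Kupin \cite{BGK} on zeros of holomorphic functions, later refined in \cite{BGK2}. By the same method Frank \cite[Theorem 3.1]{Frank} treated analytic families of operators with $s=t$ and $p\ge1$. He needs no condition like (\ref{num}), but his bounds are in general nonlinear in $K$, and they still require $q>\alpha+1$. A second method is due to Hansmann \cite{Hansmann}. For $p\ge1$ it yields $q=a=p$ with $b<\max(t,0)$, and with $b=p$ if $t=p$; see also \cite[Section 5.3]{DHK2}. Recently B\"ogli and Petpradittha \cite{BP} have bounded the number of eigenvalues in half-planes disjoint from $[0,\infty)$.

In Subsection \ref{general} we give a necessary and sufficient condition on $(q,a,b)$. Subsection \ref{schr} contains an application to Schr\"odinger operators.

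\subsection{Eigenvalue inequalities for general operators}\label{general}

We assume throughout that
\begin{equation}\label{range}
p>0,\qquad \alpha\ge p/2,\qquad s>0,\qquad t\le\min(s,p).
\end{equation}
This includes all parameters of \cite{DHK} except degenerate ones, which are described at the end of Section \ref{prelim}. Put $s_*=\min(s,p)$ and $t_*=\max(t,0)$. The condition on $q$ is
\begin{itemize}
\item[(A)] $q\ge\max(p,1)$, or $q>\alpha+1$, or else $q=\alpha+1$ and $\alpha=p/2$.
\end{itemize}
For such $q$ let $\kappa=0$ if $q\ge p$, and $\kappa=\frac{p-q}{p-\alpha-1}\in(0,1]$ if $q<p$. Define
$$a_*=\kappa s+(1-\kappa)s_*,\qquad b_*=\kappa t+(1-\kappa)t_* .$$
The conditions on $a$ and $b$ are
\begin{itemize}
\item[(B)] $a\ge\frac12$, and either $a>a_*$ or $a=a_*=p\le q$;
\item[(C)] either $b<b_*$, or $b=b_*\in\{0,p\}$ and $q\ge p$.
\end{itemize}

The following two theorems are proved in Sections \ref{suff} and \ref{nec}.

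\begin{theorem}\label{main}
Assume (\ref{num}), (\ref{hyp}) and (\ref{range}), and let $q,a,b$ satisfy {\rm(A)}, {\rm(B)} and {\rm(C)}. Then
\begin{equation}\label{result}
\sum_{\lambda\in\sigma_d(H)}\theta(\lambda)^q\,[|\lambda|]^{a,b}\le C(p,\alpha,s,t,q,a,b)\,(1+\omega_0)^{(\frac12-t_*)_+}\,K .
\end{equation}
In the single case $t=\frac12<p$, the power of $1+\omega_0$ is to be replaced by $C_\eps(1+\omega_0)^\eps$, with any $\eps>0$. If $t>\frac12$, assumption (\ref{num}) can be dropped.
\end{theorem}

\begin{theorem}\label{sharp}
Assume (\ref{range}) and fix $\omega_0>0$ and $q,a,b\in\mr$. Suppose that (\ref{goal}) holds with one constant $C$ for all $H_0,M,K$ satisfying (\ref{num}) and (\ref{hyp}). Then {\rm(A)}, {\rm(B)} and {\rm(C)} hold. Moreover, for large $\omega_0$ the best constant is at least $c\,\omega_0^{(\frac12-t_*)_+}$, and at least $c\log\omega_0$ if $t=\frac12<p$, with some $c>0$.
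\end{theorem}

For example, let $p=4$, $\alpha=2$ and $s=t=1$. Then (\ref{old}) requires $q>3$ and $a>\frac32$, with a constant growing faster than $\omega_0^{9/2}$, while Hansmann's method gives $q=a=4$. The true range is $q\ge3$, $a>1$, $b<1$, and the constant does not depend on $\omega_0$.

For sequences with a finite limit we obtain the following answer to the question in \cite{DHK}.

\begin{corollary}\label{seq}
Assume (\ref{range}), fix $\omega_0>0$, and consider all operators satisfying (\ref{num}) and, for some $K$, (\ref{hyp}).
\begin{itemize}
\item[(i)] The sum $\sum_k|\Im\lambda_k|^q$ is finite for every sequence of eigenvalues converging to a point of $(0,\infty)$ if and only if {\rm(A)} holds.
\item[(ii)] The sum $\sum_k|\lambda_k|^a$ is finite for every sequence of eigenvalues converging to $0$ with $\Re\lambda_k\le0$ if and only if $a\ge\frac12$ and either $a>s$ or $a\ge p$.
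\end{itemize}
\end{corollary}

The proof of Theorem \ref{main} starts from the determinant constructed in \cite{DHK}. We use complex analysis to find, on every scale, a point where this determinant is not too small, and then apply operator inequalities at that point. For $p\le1$ we also estimate the square roots of the eigenvalues by means of a block operator.

Several ideas are borrowed. Domains tangent to the boundary were used for Blaschke-type conditions in \cite[Section 4]{BGK2}. The use of a Schur basis in Lemma \ref{sqrt} follows \cite{Hansmann}. Splitting a perturbation at a variable threshold, as in Lemma \ref{local}, goes back to Lieb and Thirring \cite{LT}, and the case $\alpha=p/2$ is a Schatten class version of Kato's smoothness \cite{Kato}. The realization of Cauchy transforms as determinants of rank one perturbations is as in \cite{HK}.

\begin{rem}
Two finer questions are not settled here. For $t=\frac12<p$ we only locate the best constant between $\log\omega_0$ and $\omega_0^\eps$. Also, (C) is necessary for an inequality linear in $K$, but for an individual operator the sum may converge for larger $b$.
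\end{rem}

\subsection{An application to Schr\"odinger operators}\label{schr}

The next result is proved in Section \ref{schrproof}.

\begin{theorem}\label{schrthm}
Let $H=-\Delta+V$ in $L^2(\mr^n)$, $n\ge2$, with complex $V\in L^p(\mr^n)$, where $p\ge2$ and $\gamma=p-\frac n2>0$. Let $\tau>0$. If $\gamma>\frac12$, then
\begin{equation}\label{schreq}
\sum_{\lambda\in\sigma_d(H)}\frac{d(\lambda)^p}{|\lambda|^{n/2}}\min\big(|\lambda|,|\lambda|^{-1}\big)^{\tau}\le C(n,p,\tau)\int_{\mr^n}|V|^p\,dx .
\end{equation}
If $\gamma<\frac12$ and (\ref{num}) holds, then
$$\sum_{\lambda\in\sigma_d(H)}\theta(\lambda)^p\,[|\lambda|]^{\frac12,\gamma-\tau}\le C(n,p,\tau)(1+\omega_0)^{\frac12-\gamma}\int_{\mr^n}|V|^p\,dx .$$
For $\gamma=\frac12$, (\ref{schreq}) holds with an extra factor $(1+\omega_0)^\tau$ on the right.
\end{theorem}

This improves \cite[Theorem 2]{DHK} in the power of $d(\lambda)$, in the weight at $0$ and in the constant. For $\Re V\ge0$, (\ref{schreq}) is contained in \cite[Theorem 3.3]{Hansmann}. It is false for $\tau=0$; see \cite{BP2} and the references there.

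\section{Preliminaries}\label{prelim}

We write $\lesssim$ and $\approx$ for inequalities and equivalences up to constants depending only on the exponents. A number is called dyadic if it is an integer power of $2$.

\subsection{Schatten classes and determinants}

The following facts can be found in \cite{Simon} and \cite[Section 2.1]{DHK}. Let $\mu_1(F)\ge\mu_2(F)\ge\dots$ be the singular values of a compact operator $F$, so that $\|F\|_p^p=\sum_j\mu_j(F)^p$. The exterior powers satisfy
\begin{equation}\label{wedge}
\|{\wedge^N}(I+F)\|\le\prod_{j\le N}(1+\mu_j(F)).
\end{equation}
By Weyl's inequality, the same product bounds $\prod_{j\le N}(1+|\xi_j|)$ for any $N$ eigenvalues $\xi_j$ of $F$.

Let $k=\lceil p\rceil$. The regularized determinant $\det_k(I+F)$ is holomorphic in $F\in\mathbf S_k$, vanishes exactly when $I+F$ is not invertible, and obeys
\begin{equation}\label{detbound}
\log|{\det}_k(I+F)|\lesssim\|F\|_p^p .
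\end{equation}

To \emph{split $F$ at $c>0$} means to write $F=F_1+F_2$, where $F_2$ collects the terms of the singular value expansion with $\mu_j(F)>c$.

\begin{lemma}\label{split}
Let $p\ge1$ and $F=F_1+F_2\in\mathbf S_p$, where $\|F_1\|\le\frac12$ and $F_2$ has finite rank. With $Z=(I+F_1)^{-1}F_2$ we have
\begin{equation}\label{mult}
{\det}_k(I+F)=\det(I+Z)\,{\det}_k(I+F_1)\exp\Big(\sum_{l=1}^{k-1}\frac{(-1)^l}{l}\tr(F^l-F_1^l)\Big),
\end{equation}
and
$$\log|{\det}_k(I+F)|\le\log|\det(I+Z)|+C\big(\|F_1\|_p^p+\|F_2\|_p^p+\|F_2\|_1\big).$$
\end{lemma}

\begin{proof}
For $F_1$ of finite rank, (\ref{mult}) follows from $I+F=(I+F_1)(I+Z)$ and the definition of $\det_k$. The general case follows by continuity. Each $F^l-F_1^l$ is a sum of products containing $i$ factors $F_2$, where $1\le i<p$. By H\"older's inequality, the trace of such a product is bounded by $\|F_2\|_i^i\le\|F_2\|_1+\|F_2\|_p^p$. Now apply (\ref{detbound}) to $F_1$.
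\end{proof}

\subsection{Zeros of holomorphic functions}

If $\log|g|$ has a harmonic majorant $P$ in a domain with Green function $\mathcal G$, then
\begin{equation}\label{green}
\sum_{g(z)=0}\mathcal G(z,w)\le P(w)-\log|g(w)|,
\end{equation}
see \cite[Section 4.5]{Ransford}. Take the half-disk $D=\{|z|<1,\ \Im z>0\}$, which $z\mapsto(\frac{1+z}{1-z})^2$ maps onto the upper half-plane. If $|w|\le\frac34$ and $\Im w\ge\frac14$, then $\mathcal G(z,w)\gtrsim\Im z$ for $|z|\le\frac34$, and the harmonic measure at $w$ has bounded density. So for $g$ holomorphic near $\overline D$,
\begin{equation}\label{jensen}
\sum_{g(z)=0,\ z\in D,\ |z|\le3/4}\Im z\lesssim\int_{\partial D}\log_+|g|\,|dz|+\log_+\frac1{|g(w)|}.
\end{equation}

\subsection{Some inequalities}

For $\lambda\notin[0,\infty)$ we have $\theta(1/\lambda)=\theta(\lambda)$ and, by \cite[Lemma 1]{DHK},
\begin{equation}\label{root}
|\Im\sqrt\lambda|\le\theta(\lambda)|\lambda|^{1/2}\le2|\Im\sqrt\lambda| .
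\end{equation}
Considering $\Re\lambda\ge0$ and $\Re\lambda<0$ separately, we also see that
\begin{equation}\label{shift}
\theta(\lambda+x)\ge\theta(\lambda)/3\qquad\text{if }0\le x\le|\lambda|/2 .
\end{equation}
Let $E$ be the spectral measure of $H_0$, and put
$$T_r=MG(-r),\qquad m(r)=\frac1{[r]^{s,t}},\qquad m_*(r)=\frac1{[r]^{s_*,t_*}}=\max(r^{-s_*},r^{-t_*}).$$
Note that $0\le t_*\le s_*\le p$ and $m_*\le m$.

\begin{lemma}\label{basic}
Assume (\ref{hyp}). Then
$$\|MG(\lambda)\|_p^p\lesssim K\theta(\lambda)^{-p}m_*(|\lambda|),\qquad \|ME([0,2r))\|_p^p\lesssim Kr^pm_*(r).$$
If $J\subset[r/4,5r]$ is an interval of length $yr$, $y\le1$, then
$$\|ME(J)\|_p^p\lesssim Km(r)\,r^py^{p-\alpha}.$$
\end{lemma}

\begin{proof}
We have $\|T_r\|_p^p\le Km(r)$. From $T_r=T_1(H_0+1)G(-r)$ we also get $\|T_r\|_p^p\le K\max(1,r^{-p})$. Hence $\|T_r\|_p^p\le Km_*(r)$. The first bound follows, since $\|(H_0+|\lambda|)G(\lambda)\|\le3/\theta(\lambda)$. For the other two, use
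$$\|ME(J)\|_p\le\|MG(\lambda)\|_p\sup_{x\in J}|x-\lambda|$$
with $\lambda=-r$ and $\lambda\in J+iyr$, respectively.
\end{proof}

\begin{rem}
The parameters of \cite{DHK} excluded by (\ref{range}) are $t>p$ and $\alpha<p/2$. If $t>p$, then $Mf=T_r(H_0+r)f\to0$ as $r\to\infty$, so $H=H_0$. If $\alpha<p/2$, dividing $[r,2r)$ into intervals of length $yr$ gives $\|ME([r,2r))\|^2=O(y^{1-2\alpha/p})\to0$. Then $M$ acts only on $\ker H_0$, and the problem reduces to one about a compact operator.
\end{rem}

\section{Proof of the eigenvalue inequalities}\label{suff}

Fix a dyadic $\omega$ with $2+2\omega_0\le\omega<4+4\omega_0$, and put $\Omega=\omega^{(\frac12-t_*)_+}$. By (\ref{num}),
\begin{equation}\label{res}
\|(H+v)^{-1}\|\le2/v,\qquad v\ge\omega .
\end{equation}
We make two reductions. First, since $\theta\le1$, we may assume $q\le\max(p,1)$. Second, if $p>\frac12$ we may assume $s_*\ne\frac12$ and $t_*\ne\frac12$. Indeed, if $s=\frac12$ then $a>\frac12$, and we can increase $s$ slightly. If $t=\frac12$ then $b<\frac12$, and we can decrease $t$ slightly, which produces the factor $\omega^\eps$. Both changes preserve (\ref{hyp}) and (A)--(C).

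All sums over $\lambda$ below are restricted to $\sigma_d(H)$. Define
$$\Lambda(r)=Km_*(r)+K(v/r)^{1/2}m_*(v),\qquad\text{where }v=\max(r,\omega).$$
The central step is the following bound in an annulus.

\begin{lemma}\label{annulus}
Let $r$ be dyadic, with $r\ge\omega/4$ if $p\le\frac12$. Then for $0<\theta_0\le1$,
$$\sum_{r\le|\lambda|<2r,\ \theta(\lambda)\le\theta_0}\theta(\lambda)^q\lesssim\theta_0^{q-1}\Lambda(r)+\frac K{[r]^{a_*,b_*}} .$$
\end{lemma}

We prove it in the next two subsections, together with most of the estimates needed at the endpoints.

\subsection{Proof of Lemma \ref{annulus} for $p\ge1$}

\subsubsection{The function $f_v(\lambda)$}

For $v\ge\omega$ let
$$F(\lambda)=(\lambda+v)(H+v)^{-1}MG(\lambda),\qquad f_v(\lambda)={\det}_k(I+F(\lambda)).$$
The resolvent identity gives
\begin{equation}\label{factor}
(H-\lambda)(H+v)^{-1}=(I+F(\lambda))(H_0-\lambda)(H_0+v)^{-1}.
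\end{equation}
As shown in \cite[Section 3.1.1]{DHK}, $f_v$ is holomorphic in $\mc\setminus[0,\infty)$, $f_v(-v)=1$, and the zeros of $f_v$ are the eigenvalues of $H$, with the same multiplicities. By (\ref{detbound}), (\ref{res}) and Lemma \ref{basic},
\begin{equation}\label{growth}
\log|f_v(\lambda)|\lesssim K\min\Big(\frac{m(|\lambda|)}{\theta(\lambda)^{\alpha}},\frac{m_*(|\lambda|)}{\theta(\lambda)^{p}}\Big)\qquad\text{for }|\lambda|\lesssim v .
\end{equation}

\begin{lemma}\label{prop}
{\rm(i)} Fix a compact set $\mathcal K$ and a closed disk $\mathcal D$ in $\mc\setminus[0,\infty)$. Let $r>0$ and $v=\max(r,\omega)$. Then $r\mathcal K$ contains at most $C\Lambda(r)$ eigenvalues, and $\log|f_v(w)|\ge-C\Lambda(r)$ for some $w\in r\mathcal D$. Here $C$ depends only on $\mathcal K$, $\mathcal D$ and the exponents.

{\rm(ii)} If $s<\frac12$, there is $\eps>0$, depending only on the exponents, such that
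$$\sum_{|\lambda|\le1,\ \theta(\lambda)\ge12|\lambda|^{\eps/2}}\theta(\lambda)|\lambda|^{1/2}\lesssim K\Omega .$$
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ with $p\eps<|1-2\gamma|$ for $\gamma\in\{s_*,t_*\}$. For $\Re\zeta>0$ put $c(\zeta)=\Re\zeta/|\zeta|$, so that $c(\zeta)\le\theta(-\zeta^2)\le2c(\zeta)$ by (\ref{root}). Let
$$\Phi(\zeta)=1+\zeta+\zeta^{1-\eps}.$$
The three summands lie in one quadrant, and $\Re\zeta^{1-\eps}\gtrsim|\zeta|^{1-\eps}$. Hence
\begin{equation}\label{Phi}
|\Phi(\zeta)|\approx1+|\zeta|,\qquad c(\Phi(\zeta))\gtrsim c(\zeta)+(1+|\zeta|)^{-\eps}.
\end{equation}

(i) Let $\rho=(r/v)^{1/2}\le1$ and $\psi(\zeta)=1/\Phi(1/\zeta)$. Define a holomorphic map of the right half-plane into itself by
$$\varphi(\zeta)=\frac{\psi(\rho\,\Phi(\zeta/\rho))}{\psi(\rho\,\Phi(1/\rho))}.$$
The denominator is positive and $\approx1$, and $\varphi(1)=1$. With $u=\min(1,\rho+|\zeta|)$, two applications of (\ref{Phi}) give
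$$|\varphi(\zeta)|\approx u,\qquad c(\varphi(\zeta))\gtrsim(\rho/u)^\eps+u^\eps .$$
Thus $h(\zeta)=f_v(-v\varphi(\zeta)^2)$ satisfies $h(1)=1$ and, by (\ref{growth}),
$$\log|h(\zeta)|\le CK\sum_{\gamma\in\{s_*,t_*\}}v^{-\gamma}u^{-2\gamma}\min\big(u^{-p\eps},(u/\rho)^{p\eps}\big).$$
The right side is bounded and continuous on the closed half-plane. So the Poisson integral $P\ge0$ of its boundary values majorizes $\log|h|$. To estimate $P(1)$, use the first entry of the minimum if $2\gamma<1$ and the second if $2\gamma>1$. This gives
$$P(1)\lesssim K\sum_\gamma v^{-\gamma}(1+\rho^{1-2\gamma})\lesssim\rho\Lambda(r).$$

Let $\eta$ be the minimum of the nonnegative superharmonic function $P-\log|h|$ on the disk $|\zeta-\rho|\le\rho/2$. By the minimum principle, outside this disk the function is at least $\frac{\eta}{\log5}\log|\frac{\zeta+\rho}{\zeta-\rho}|$. Evaluating at $\zeta=1$, we find $\eta\rho\lesssim P(1)$, whether or not $1$ lies in the disk. Hence $\eta\lesssim\Lambda(r)$. Since $u\approx\rho$ on the disk, there is a point $\lambda_0$ with
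$$|\lambda_0|\approx r,\qquad\theta(\lambda_0)\approx1,\qquad\log|f_v(\lambda_0)|\ge-C\Lambda(r).$$

Take $L$ so large that $\mathcal K$, $\mathcal D$ and all possible values of $\lambda_0/r$ lie in a compact subset of
$$\mathcal O=\{L^{-1}<|z|<L,\ L^{-1}<\arg z<2\pi-L^{-1}\}.$$
By (\ref{growth}), $C'\Lambda(r)-\log|f_v(rz)|$ is nonnegative and superharmonic in $\mathcal O$ for a suitable $C'$. Its value at $\lambda_0/r$ is at most a constant times $\Lambda(r)$. This function dominates the Green potential of the zeros, by (\ref{green}). It also dominates its own minimum on $\mathcal D$ times the harmonic measure of $\mathcal D$. The Green function and this harmonic measure are bounded below on compact sets, and both claims follow.

(ii) Now let $h(\zeta)=f_\omega(-9\omega/\Phi(\zeta)^2)$. Then $h(1)=1$. With $\beta=2s+p\eps<1$, (\ref{growth}) and (\ref{Phi}) give
$$\log|h(\zeta)|\lesssim K\omega^{-t_*}(1+|\zeta|)^\beta\lesssim K\omega^{-t_*}\Re(1+\zeta)^\beta .$$
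By (\ref{green}),
$$\sum_{h(\zeta)=0}\frac{\Re\zeta}{|1+\zeta|^2}\lesssim K\omega^{-t_*}.$$
Let $\lambda$ occur in the sum in (ii), and put $z=3(-\omega/\lambda)^{1/2}$. Then $|z|\ge3$ and $\Re z\ge6|z|^{1-\eps}$. On the circle $|\zeta-z|=\frac12\Re z$ we have $|1+\zeta^{1-\eps}|<3|z|^{1-\eps}\le|\zeta-z|$. By Rouch\'e's theorem, $\Phi(\zeta)=z$ has a solution inside this circle. It is a zero of $h$ of at least the multiplicity of $\lambda$, and
$$\frac{\Re\zeta}{|1+\zeta|^2}\gtrsim\theta(\lambda)(|\lambda|/\omega)^{1/2}.$$
Distinct eigenvalues give distinct zeros, so (ii) follows.
\end{proof}

\subsubsection{The exponent $q=p$}

\begin{lemma}\label{cayley}
For all $r,y>0$,
\begin{equation}\label{cay}
\sum_{|\lambda|<2r}\Big(\frac{d(\lambda)}r-y\Big)_+\le C\Lambda(r)+\sum_j\big(C\mu_j(T_r)-y\big)_+ .
\end{equation}
Consequently,
\begin{equation}\label{disk}
\sum_{|\lambda|<2r}d(\lambda)^p\lesssim r^p\Lambda(r).
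\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the open upper, lower or left half-plane, and let $v=\max(r,\omega)$. By Lemma \ref{prop} there is $w\in\Pi$, within distance $r/4$ of one of the points $(-1\pm i)r$, with $\log|f_v(w)|\ge-C\Lambda(r)$. Let $w'$ be its reflection in $\partial\Pi$. Then $U=(H_0-w')G(w)$ is a contraction, and the singular values of $F(w)$ and $F(w')$ are $\lesssim\mu_j(T_r)$.

Split $F(w)=F_1+F_2$ at $\frac12$, and let $Z=(I+F_1)^{-1}F_2$. By (\ref{factor}),
$$W:=(H-w')(H-w)^{-1}=(I+F(w'))\,U\,(I+Z)^{-1}(I+F_1)^{-1}.$$
We have $\|Z\|_1\le2\|F_2\|_1\lesssim\|T_r\|_p^p\le\Lambda(r)$, so Lemma \ref{split} gives $\log|\det(I+Z)|\ge-C\Lambda(r)$. The product of all eigenvalues of $|I+Z|$ is $|\det(I+Z)|$, and the product of those exceeding $1$ is at most $e^{\|Z\|_1}$. Therefore, for every $N$,
$$\|{\wedge^N}(I+Z)^{-1}\|\le\frac{e^{\|Z\|_1}}{|\det(I+Z)|}\le e^{C\Lambda(r)} .$$
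If $\lambda_1,\dots,\lambda_N\in\Pi$ are eigenvalues of $H$, then $\prod_j\frac{\lambda_j-w'}{\lambda_j-w}$ is an eigenvalue of $\wedge^NW$. Using (\ref{wedge}) for the first and last factors of $W$, we obtain
$$\sum_{j\le N}\log\Big|\frac{\lambda_j-w'}{\lambda_j-w}\Big|\lesssim\Lambda(r)+\sum_{j\le N}\mu_j(T_r).$$
For $\lambda\in\Pi$ with $|\lambda|<2r$,
$$\log\Big|\frac{\lambda-w'}{\lambda-w}\Big|=\frac12\log\Big(1+\frac{4\dist(\lambda,\partial\Pi)\dist(w,\partial\Pi)}{|\lambda-w|^2}\Big)\gtrsim\frac{\dist(\lambda,\partial\Pi)}r .$$
Since $d(\lambda)\le|\Im\lambda|+(-\Re\lambda)_+$, adding the bounds for the three half-planes gives
$$\sum_{j\le N}\frac{d(\lambda_j)}r\le C\Lambda(r)+C\sum_{j\le N}\mu_j(T_r)$$
for any $N$ eigenvalues in $|\lambda|<2r$. Choosing those with $d(\lambda)>yr$ and subtracting $Ny$ proves (\ref{cay}).

If $p=1$, (\ref{disk}) follows by letting $y\to0$. If $p>1$, integrate (\ref{cay}) against $y^{p-2}dy$ over $(0,2)$, using
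\begin{equation}\label{layer}
\int_0^x(x-y)y^{q-2}\,dy=\frac{x^q}{q(q-1)},\qquad q>1,
\end{equation}
with $q=p$.
\end{proof}

For $p=1$, Lemma \ref{annulus} follows from (\ref{disk}). For $q=p>1$ it follows by integrating (\ref{cay}) against $y^{p-2}dy$ over $(0,2\theta_0)$, since $\theta(\lambda)\le d(\lambda)/r\le2\theta(\lambda)$ in the annulus.

\subsubsection{Exponents $q<p$}

In this case $\frac p2+1\le\alpha+1\le q<p$, so $p>2$. Put
$$N_r(y)=\sum_{r\le|\lambda|<2r}\big(d(\lambda)/r-y\big)_+ .$$

\begin{lemma}\label{local}
For dyadic $y\le\frac18$ we have $N_r(y)\lesssim\Lambda(r)+Km(r)y^{-\alpha}$. If $\alpha=p/2$, then also $N_r(y)\lesssim\Lambda(r)+B(y)$, with numbers $B(y)\ge0$ satisfying
$$\sum_{y\le1/8\ \mathrm{dyadic}}y^{p/2}B(y)\lesssim Km(r).$$
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(r)$, $K'=Km(r)$, $T=T_r$ and $v=\max(r,\omega)$. After dividing $H_0$, $M$ and $v$ by $r$, we work in the annulus $1\le|\lambda|<2$. By Lemma \ref{prop}, the eigenvalues with $d(\lambda)\ge\frac14$ contribute $\lesssim\Lambda$. Of the others we treat those with $\Im\lambda>0$; the lower half-plane is handled in the same way.

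Choose $w$ with $|w-\frac32-\frac i2|\le\frac18$ and $\log|f_v(w)|\ge-C\Lambda$. We apply (\ref{jensen}) in the half-disk $D_y=\frac32+iy+D$. The relevant eigenvalues lie within distance $\frac34$ of its centre. Taking $g=f_v$ and using (\ref{growth}) proves the first claim.

Now let $\alpha=p/2$, and let $c>0$ be small. Divide $J_0=[\frac14,\frac{17}4)$ into a family $\mathcal J_y$ of intervals of length $y$. For $J\in\mathcal J_y$ let $P_J\le E(J)$ be the spectral projection of $|ME(J)|$ for $(cy,\infty)$. Put
$$M_2=\sum_{J\in\mathcal J_y}MP_J,\qquad M_1=ME(J_0)-M_2,\qquad B(y)=\|M_2\|_2^2/y .$$
Then $M_2$ has finite rank, $\|M_2\|_1\le B(y)/c$, and $\|M_1E(J)\|\le cy$. For $\Im\lambda\ge y$ it follows that
$$\|M_1G(\lambda)\|^2\le\sum_{J\in\mathcal J_y}\frac{c^2y^2}{\dist(\lambda,J)^2}\lesssim c^2 .$$

Split $T=T'+T''$ at $c$. The operators
$$X(\lambda)=(\lambda+v)(H+v)^{-1},\qquad Y(\lambda)=(H_0+1)G(\lambda)E(\mr\setminus J_0)$$
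are uniformly bounded on $\overline{D_y}$, and $F=F_1+F_2$ with
$$F_1=X(M_1G+T'Y),\qquad F_2=X(M_2G+T''Y).$$
Fix $c$, an absolute constant, so that $\|F_1\|\le\frac12$ on $\overline{D_y}$. Then $\|T''\|_1+\|T''\|_2^2\lesssim\|T\|_p^p\le\Lambda$. Let $Z=(I+F_1)^{-1}F_2$ and
$$g={\det}_2(I+Z)=\det(I+Z)\,e^{-\tr Z}.$$
By (\ref{mult}), $g$ and $f_v$ have the same zeros in $D_y$, with the same multiplicities. By (\ref{detbound}) with exponent $2$,
$$\log|g(\lambda)|\lesssim\|M_2G(\lambda)\|_2^2+\Lambda .$$
The spectral theorem gives $\int_\mr\|M_2G(x+iy)\|_2^2\,dx=\pi B(y)$. On the circular part of $\partial D_y$ we use $\|G(\lambda)\|\le1/\Im\lambda$. Together,
$$\int_{\partial D_y}\log_+|g|\,|d\lambda|\lesssim B(y)+\Lambda .$$
At $w$ we have $\|F_1\|_p^p+\|F_2\|_p^p\lesssim\|T\|_p^p\le\Lambda$ and $\|F_2\|_1\lesssim B(y)+\Lambda$. So Lemma \ref{split} gives $\log|g(w)|\ge-C(B(y)+\Lambda)$, and (\ref{jensen}) yields $N_r(y)\lesssim\Lambda+B(y)$.

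It remains to sum $B(y)$. Let $W_J=|J|^{-1}ME(J)(ME(J))^*$. By Lemma \ref{basic}, $\tr W_J^{p/2}\lesssim K'$. Moreover, $W_J$ is the mean of the corresponding operators for the two halves of $J$. The number $B(y)$ is the sum of those eigenvalues of the $W_J$, $J\in\mathcal J_y$, which exceed $c^2y$. Since $W\mapsto\tr(2W-c^2y)_+$ is convex, for dyadic $y'\le y$ we get
$$B(y)\le\sum_{J\in\mathcal J_y}\tr(2W_J-c^2y)_+\le\frac{y'}y\sum_{J\in\mathcal J_{y'}}\tr(2W_J-c^2y)_+ .$$
As $p>2$, we have $\sum_{y\ \mathrm{dyadic}}y^{p/2-1}(2x-c^2y)_+\lesssim x^{p/2}$ for $x\ge0$. Hence
$$\sum_{y'\le y\le1/8}y^{p/2}B(y)\lesssim y'\sum_{J\in\mathcal J_{y'}}\tr W_J^{p/2}\lesssim K' .$$
Letting $y'\to0$ completes the proof.
\end{proof}

By (\ref{layer}), the sum in Lemma \ref{annulus} is $\lesssim\int_0^{2\theta_0}N_r(y)y^{q-2}dy$. Note that $N_r$ is nonincreasing. If $q=\alpha+1$, then $\alpha=p/2$ and $\kappa=1$, and the second part of Lemma \ref{local} gives the required bound. If $\alpha+1<q<p$, the first part and (\ref{cay}) give
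$$N_r(y)\lesssim\Lambda(r)+K\min\big(m(r)y^{-\alpha},\,m_*(r)y^{1-p}\big),\qquad 0<y\le2 .$$
The integral of this minimum against $y^{q-2}dy$ over $(0,\infty)$ is a constant times $m(r)^\kappa m_*(r)^{1-\kappa}=1/[r]^{a_*,b_*}$. This proves Lemma \ref{annulus} for $p\ge1$.

\subsection{Proof of Lemma \ref{annulus} for $p<1$}\label{small}

Here $q=1$ and $\kappa=0$. For later use we allow $p=1$ as well.

\subsubsection{Square roots of eigenvalues}

\begin{lemma}\label{sqrt}
Let $A\ge0$ be bounded and $Q\in\mathbf S_1$. Let $E_1,\dots,E_n$ be orthogonal projections commuting with $A$, with $\sum_lE_l=I$ and $A\ge\rho_l\ge0$ on the range of $E_l$. Then for $x>0$,
$$\sum_{z\in\sigma(A+Q)\setminus[0,\infty)}|\Im\sqrt{z+x}|\le\sum_l\sum_j\frac{\mu_j(QE_l)}{(x+\rho_l+\mu_j(QE_l))^{1/2}} .$$
\end{lemma}

\begin{proof}
Let $V_l=|QE_l|$, $V=\sum_lV_l$ and $S=(A+x+V)^{1/2}$. Then $S$ is invertible and commutes with each $E_l$. We have
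$$\begin{pmatrix}S&0\\0&I\end{pmatrix}\begin{pmatrix}0&I\\A+Q+x&0\end{pmatrix}\begin{pmatrix}S^{-1}&0\\0&I\end{pmatrix}
=\begin{pmatrix}0&S\\S&0\end{pmatrix}+\begin{pmatrix}0&0\\(Q-V)S^{-1}&0\end{pmatrix}.$$
Given eigenvalues $z_1,\dots,z_N$ of $A+Q$, this block operator has a $2N$-dimensional invariant subspace with eigenvalues $\pm\sqrt{z_j+x}$. They are its diagonal entries in an orthonormal Schur basis of that subspace. The first term on the right is selfadjoint, so
$$2\sum_j|\Im\sqrt{z_j+x}|\le\|(Q-V)S^{-1}\|_1\le2\sum_l\|V_lS^{-1}\|_1 .$$
On the range of $E_l$ we have $S^2\ge x+\rho_l+V_l$. Thus $(x+\rho_l+V_l)^{1/2}E_lS^{-1}$ is a contraction, and $\|V_lS^{-1}\|_1\le\tr V_l(x+\rho_l+V_l)^{-1/2}$.
\end{proof}

\subsubsection{Back to the eigenvalues of $H$}

For $v\ge\omega$ we apply Lemma \ref{sqrt} to
$$A=vH_0(H_0+v)^{-1},\qquad A+Q=vH(H+v)^{-1},\qquad Q=v^2(H+v)^{-1}T_v .$$
Put $\sigma_j=\mu_j(Q)$. By (\ref{res}),
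\begin{equation}\label{sig}
\sigma_j\le\min\big(3v,\,2v\mu_j(T_v)\big),\qquad\mu_j(QE(J))\le2\mu_j(ME(J))
\end{equation}
for bounded intervals $J$. An eigenvalue $\lambda$ of $H$ gives an eigenvalue $z$ of $A+Q$ with $z^{-1}=\lambda^{-1}+v^{-1}$. If $4x\le|\lambda|\le v/2$, then (\ref{root}) and two applications of (\ref{shift}) show that $|\Im\sqrt{z+x}|\gtrsim\theta(\lambda)|\lambda|^{1/2}$. With the single projection $I$, Lemma \ref{sqrt} therefore gives
\begin{equation}\label{one}
\Sigma(x,v):=\sum_{4x\le|\lambda|\le v/2}\theta(\lambda)|\lambda|^{1/2}\lesssim\sum_j\frac{\sigma_j}{(x+\sigma_j)^{1/2}} .
\end{equation}
For $r\ge\omega/4$ take $v=4r$ and $x=r/4$. By (\ref{sig}),
\begin{equation}\label{large}
\sum_{r\le|\lambda|<2r}\theta(\lambda)\lesssim\sum_j\min(1,\mu_j(T_{4r}))\lesssim Km_*(r),
\end{equation}
which proves Lemma \ref{annulus} for these $r$.

Next let $\frac12<p\le1$, $v=\omega$, and let $\rho\le\omega$ be dyadic. We use the spectral projections of $H_0$ for $[0,\rho)$, for $[R,2R)$ with dyadic $R\in[\rho,\omega)$, and for $[R,\infty)$ with $R=\omega$. On the piece $J$ starting at $R$ we have $A\ge R/2$ and $\|QE(J)\|_p^p\lesssim KR^pm_*(R)$. Put $\tau_j=\mu_j(QE([0,\rho)))$, so that $\sum_j\tau_j^p\lesssim K\rho^pm_*(\rho)$. Since $s_*,t_*\neq\frac12$, summing geometric series gives
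$$K\sum_{\rho\le R\le\omega}R^{1/2}m_*(R)\lesssim\rho^{1/2}\Lambda(\rho).$$
Together with Lemma \ref{sqrt} and the inequality $\sigma(y+\sigma)^{-1/2}\le\sigma^py^{1/2-p}$, this yields
\begin{equation}\label{many}
\Sigma(x,\omega)\lesssim\sum_j\frac{\tau_j}{(x+\tau_j)^{1/2}}+\rho^{1/2}\Lambda(\rho).
\end{equation}
In particular, for $x=\rho$,
\begin{equation}\label{many2}
\Sigma(\rho,\omega)\lesssim\rho^{1/2}\Lambda(\rho).
\end{equation}
Taking $\rho=r/4$ proves Lemma \ref{annulus} for $r<\omega/4$, the remaining case.

\subsection{The arguments of large eigenvalues}

The endpoint $b=0$ needs one more estimate. It holds for all $p>0$.

\begin{lemma}\label{phase}
We have $\sum_{|\lambda|\ge\omega}\theta(\lambda)^{\max(p,1)}\lesssim\|T_\omega\|_p^p$.
\end{lemma}

\begin{proof}
Let $A=(H_0+\omega)^{-1}$ and $B=(H+\omega)^{-1}$, so that $A=B(I+T_\omega)$. Take eigenvalues $\lambda_1,\dots,\lambda_N$ in the upper half-plane. Let $P$ be the orthogonal projection onto an $N$-dimensional invariant subspace of $B^*$ with eigenvalues $(\overline{\lambda_j}+\omega)^{-1}$. Then $PB=PBP$, so the compressions to this subspace satisfy $\tilde A=\tilde B(I+\tilde T)$.

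We have $\tilde A>0$ and, by (\ref{num}), $\Re\tilde B>0$. Hence
$$\tilde B(I+x\tilde T)=(1-x)\tilde B+x\tilde A,\qquad0\le x\le1,$$
has all its eigenvalues in the open right half-plane. The sum $\Theta(x)$ of their principal arguments is continuous, with $\Theta(0)=-\sum_j\arg(\lambda_j+\omega)$ and $\Theta(1)=0$.

Since $I+x\tilde T$ is invertible for $0\le x\le1$, the eigenvalues $\xi_j$ of $\tilde T$ avoid $(-\infty,-1]$. Taking determinants, we see that the continuous function $\Theta(x)-\Theta(0)-\sum_j\arg(1+x\xi_j)$ has values in $2\pi\mathbb Z$, so it vanishes. By Weyl's inequality,
$$\sum_{j\le N}\arg(\lambda_j+\omega)=\sum_{j\le N}\arg(1+\xi_j)\lesssim\sum_{j\le N}\log(1+|\xi_j|)\le\sum_{j\le N}\log(1+\mu_j(T_\omega)).$$
This is a weak majorization, so it is preserved by the increasing convex function $x\mapsto x^{\max(p,1)}$. The same argument applies in the lower half-plane. Since $(\log(1+x))^{\max(p,1)}\lesssim x^p$, we obtain
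$$\sum_\lambda|\arg(\lambda+\omega)|^{\max(p,1)}\lesssim\|T_\omega\|_p^p .$$
Finally, every eigenvalue has $\Re\lambda\ge-\omega/2$, so $\theta(\lambda)\lesssim|\arg(\lambda+\omega)|$ if $|\lambda|\ge\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We must bound the sum in (\ref{result}) by a constant times $K\Omega$.

\medskip\noindent\emph{Small eigenvalues, $p\le\frac12$.} Take $v=\omega$ in (\ref{one}) and let $x\to0$. By (\ref{sig}),
$$\sum_{|\lambda|\le\omega/2}\theta(\lambda)|\lambda|^{1/2}\lesssim\sum_j\sigma_j^{1/2}\lesssim\omega^{1/2}\|T_\omega\|_p^p\le K\Omega .$$
Since $a\ge\frac12\ge b$, this accounts for all eigenvalues with $|\lambda|\le\omega/2$.

\medskip\noindent\emph{Small eigenvalues, $p>\frac12$.} We consider $|\lambda|<1$. For $r\le1$ we have $\Lambda(r)\lesssim K\Omega(r^{-s_*}+r^{-1/2})$, and $s_*\le a_*$. If $a>\max(a_*,\frac12)$, multiply Lemma \ref{annulus} (with $\theta_0=1$) by $r^a$ and sum over dyadic $r<1$. Two endpoints remain.

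Suppose $a=\frac12>a_*$, so that $a_*=s<\frac12$. For $p\le1$, let $\rho\to0$ in (\ref{many2}). For $p>1$ we have $q>1$, and we use Lemma \ref{annulus} with $\theta_0=\min(1,12(2r)^{\eps/2})$, where $\eps$ is from Lemma \ref{prop}(ii). The eigenvalues with $\theta(\lambda)\le\theta_0$ contribute at most a constant times
$$\sum_{r<1}\big(K\Omega\,r^{\eps(q-1)/2}+Kr^{1/2-s}\big)\lesssim K\Omega .$$
The others are covered by Lemma \ref{prop}(ii).

Suppose $a=p\le q$. For $p\ge1$ use (\ref{disk}) with $r=1$. For $p<1$ take $\rho=1$ in (\ref{many}) and integrate against $x^{p-3/2}dx$ over $(0,1)$. Since
\begin{equation}\label{beta}
\int_0^\infty\frac{\sigma\,x^{p-3/2}}{(x+\sigma)^{1/2}}\,dx=C(p)\,\sigma^p,\qquad\tfrac12<p<1,
\end{equation}
we get $\sum_{|\lambda|<1}\theta(\lambda)|\lambda|^p\lesssim K+\Lambda(1)\lesssim K\Omega$.

\medskip\noindent\emph{Large eigenvalues.} We are left with $|\lambda|\ge1$, and only with $|\lambda|\ge\omega/2$ if $p\le\frac12$. For $r\ge1$ we have $\Lambda(r)\lesssim K\Omega r^{-t_*}$, and $b_*\le t_*$. So if $b<b_*$, we multiply Lemma \ref{annulus} by $r^b$ and sum. Again two endpoints remain, and in both $q=\max(p,1)$.

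Suppose $b=t_*=0$. Lemma \ref{phase} covers $|\lambda|\ge\omega$. By Lemma \ref{annulus}, the remaining annuli contribute $\lesssim\sum_{1\le r<\omega}K(\omega/r)^{1/2}\lesssim K\Omega$.

Suppose $b=t=p$. For $p\ge1$ let $r\to\infty$ in (\ref{disk}). Let $p<1$. The numbers $v\mu_j(T_v)$ are nondecreasing in $v$, and their limits $\beta_j$ satisfy $\sum_j\beta_j^p\le K$. By (\ref{large}),
$$\sum_{|\lambda|\ge\omega/2}\theta(\lambda)|\lambda|^p\lesssim\sum_j\sum_{r\ \mathrm{dyadic}}r^p\min(1,\beta_j/r)\lesssim K .$$
If $p>\frac12$ we also need the eigenvalues with $|\lambda|\le\omega/2$. For these, integrate (\ref{one}) with $v=\omega$ against $x^{p-3/2}dx$ over $(0,\infty)$, and use (\ref{beta}) and $\sigma_j\le2\beta_j$. This proves (\ref{result}).

\medskip
Except in Lemma \ref{phase}, which is needed only for $t\le0$, assumption (\ref{num}) was used only through (\ref{res}). If $t>\frac12$, then $\|T_v\|\le\frac12$ for large $v$, and $(H+v)^{-1}=G(-v)(I+T_v)^{-1}$. So (\ref{res}) holds for some dyadic $\omega\ge2$. As $\Omega=1$ in this case, (\ref{num}) can be dropped. \qed

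\section{Proof of optimality}\label{nec}

Our examples are direct sums. Let $(H_{0,j},M_j)$ be pairs of bounded operators with $H_{0,j}\ge0$, each satisfying (\ref{num}). Denote by $S_j$ the left side of (\ref{goal}) for the $j$-th pair. Call numbers $c_j>0$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_jc_j\|M_j(H_{0,j}-\lambda)^{-1}\|_p^p\lesssim\theta(\lambda)^{-\alpha}m(|\lambda|),\qquad\lambda\notin[0,\infty).
\end{equation}
Form the direct sum of $\lfloor Lc_j\rfloor$ copies of each pair and of the unperturbed operator of multiplication by $x$ in $L^2(0,\infty)$. It satisfies (\ref{num}), and (\ref{hyp}) with $K\approx L$. Letting $L\to\infty$, we see that (\ref{goal}) implies
\begin{equation}\label{test}
\sum_jc_jS_j\lesssim C .
\end{equation}
If this series diverges and $\inf_jc_j>0$, then the sum in (\ref{goal}) is already infinite for one fixed $L$.

We put $\eps_j=j^{-1}\log^{-2}(j+1)$ for $j\ge1$. We shall use
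\begin{equation}\label{tail}
m_*(R)(1+r/R)^{-p}\le m_*(r)\le m(r),
\end{equation}
which holds because $m_*(r)$ is nonincreasing and $r^pm_*(r)$ is nondecreasing.

\subsection{Two models}

\begin{lemma}\label{model1}
Let $R>0$ and $n\in\mathbb N$, with $n=1$ if $p\le1$. There is a pair satisfying (\ref{num}) with $\omega_0=0$ which has $n$ eigenvalues with $|\lambda|\approx R$ and $\theta(\lambda)\approx1/n$, and for which
$$\|MG(\lambda)\|_p^p\lesssim\begin{cases}\Psi(n\theta(\lambda)),&R/2\le|\lambda|\le4R,\\ n^{1-p}(1+|\lambda|/R)^{-p},&\text{otherwise}.\end{cases}$$
Here $\Psi(u)=u^{-p/2}$ for $u\le1$ and $\Psi(u)=u^{1-p}$ for $u\ge1$.
\end{lemma}

\begin{proof}
Let $H_0$ be multiplication by $x$ in $L^2(R,2R)$. Divide $(R,2R)$ into $n$ intervals $J$ of length $\ell=R/n$, and put $M=i\sum_J\langle\cdot,1_J\rangle1_J$. The eigenvalue equation in $L^2(J)$ is $1+i\int_J(x-\lambda)^{-1}dx=0$. It is solved by $\lambda=x_J+\frac{i\ell}2\cot\frac12$, where $x_J$ is the midpoint of $J$. Further,
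$$\|MG(\lambda)\|_p^p=\sum_J\Big(\ell\int_J\frac{dx}{|x-\lambda|^2}\Big)^{p/2}.$$
If $|\lambda|\notin[R/2,4R]$, then $|x-\lambda|\approx R+|\lambda|$, and the bound follows. Otherwise put $u=n\theta(\lambda)\approx d(\lambda)/\ell$. Every term is $\lesssim\min(u^{-p/2},u^{-p})$. An interval which is $l\ge2$ places away from the one nearest to $\lambda$ contributes $\lesssim(u+l)^{-p}$. Summing over $l$ gives the bound $\Psi(u)$.
\end{proof}

For $p>1$ put $\beta=\min(\alpha,p-1)$. Since $\alpha\ge p/2$,
\begin{equation}\label{Psi}
\Psi(n\theta)\le n^{-\beta}\theta^{-\alpha},\qquad0<\theta\le1 .
\end{equation}
For $n=1$ and any $p$, Lemma \ref{model1} gives
\begin{equation}\label{rankone}
\|MG(\lambda)\|_p^p\lesssim\theta(\lambda)^{-\alpha}(1+|\lambda|/R)^{-p}.
\end{equation}

\begin{lemma}\label{model2}
Let $R>0$, and let $\mathcal B$ be a Blaschke product in the unit disk with zeros $z_j\ne0$. There is a pair with $\|M\|\le R/|\mathcal B(0)|$ whose eigenvalues are $R(1+z_j)^2/(4z_j)$, with the same multiplicities. It satisfies (\ref{rankone}) with an extra factor $|\mathcal B(0)|^{-p}$.
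\end{lemma}

\begin{proof}
By scaling we may take $R=1$. The map $\lambda=(1+z)^2/(4z)$ sends the disk conformally onto the complement of $[0,1]$ in the Riemann sphere. The function $g(\lambda)=(1+z)^2\mathcal B(z)/\mathcal B(0)$ is bounded and holomorphic there, with $g(\infty)=1$ and $|g(x\pm i0)|=4x/|\mathcal B(0)|$ almost everywhere on $[0,1]$. By Cauchy's formula,
$$g(\lambda)=1+\int_0^1\frac{x\,\psi(x)}{x-\lambda}\,dx,\qquad|\psi|\le\frac4{\pi|\mathcal B(0)|}.$$
Let $H_0$ be multiplication by $x$ in $L^2(0,1)$, and let $M=\langle\cdot,x\rangle\psi$. The perturbation determinant of this pair is $g$, which identifies the eigenvalues. The norm bounds follow from $\|x\|_{L^2}=3^{-1/2}$ and
$$\int_0^1\frac{x^2\,dx}{|x-\lambda|^2}\lesssim\frac1{\theta(\lambda)(1+|\lambda|)^2}.$$
For $|\lambda|\le2$ this last bound follows from $x^2\le2|x-\lambda|^2+2|\lambda|^2$, and for $|\lambda|\ge2$ it is immediate.
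\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\emph{Step 1: $q\ge1$ and $a\ge\frac12$.} In Lemma \ref{model2} take zeros of modulus $1-2^{-j}$ and multiplicity $\lceil\eps_j2^j\rceil$. They satisfy the Blaschke condition. Choose $R$ so small that $\|M\|\le\omega_0$. If the zeros are $i(1-2^{-j})$, the eigenvalues tend to $R/2$ with $\theta\approx2^{-j}$, and the sum in (\ref{goal}) diverges for $q<1$. If the zeros are $-(1-2^{-j})$, the eigenvalues are negative with $|\lambda|\approx4^{-j}R$, and the sum diverges for $a<\frac12$.

\medskip
In Steps 2--4 we use Lemma \ref{model1} with parameters $R_j,n_j$, so that $S_j\gtrsim n_j^{1-q}[R_j]^{a,b}$.

\medskip\noindent\emph{Step 2: condition} (A). For $p\le1$ this is Step 1. Let $p>1$, $R_j=1$ and $n_j=2^j$. By (\ref{Psi}) and (\ref{tail}), $c_j=\eps_jn_j^\beta$ is admissible. So (\ref{test}) forces $q\ge\beta+1=\min(\alpha+1,p)$. If $p/2<\alpha<p-1$, then $c_j=n_j^\alpha$ is admissible too, because
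$$\sum_jn_j^\alpha\Psi(n_j\theta)\lesssim\theta^{-\alpha},\qquad\sum_jn_j^{\alpha+1-p}<\infty .$$
This excludes $q=\alpha+1$ for such $\alpha$. Hence (A) holds.

\medskip
From now on take $R_j=2^{-j}$ to test $a$, and $R_j=2^j$ to test $b$.

\medskip\noindent\emph{Step 3: conditions} (B) \emph{and} (C) \emph{for $q\ge p$.} Let $n_j=1$. By (\ref{rankone}) and (\ref{tail}), $c_j=\eps_jm_*(R_j)$ is admissible. This forces $a\ge s_*$ and $b\le t_*$. Suppose now that $s<p$ when testing $a$, or that $0<t<p$ when testing $b$. Then summing geometric series gives
\begin{equation}\label{geo}
\sum_jm(R_j)(1+r/R_j)^{-p}\lesssim m(r),\qquad r>0 .
\end{equation}
So $c_j=m(R_j)$ is admissible, which forces $a>s$ and $b<t$, respectively.

\medskip\noindent\emph{Step 4: conditions} (B) \emph{and} (C) \emph{for $q<p$.} Now $\alpha<p-1$ and $\kappa>0$. Put
$$n_j=\Big\lceil\Big(\frac{m(R_j)}{\eps_jm_*(R_j)}\Big)^{1/(p-1-\alpha)}\Big\rceil,\qquad c_j=m(R_j)\,n_j^\alpha .$$
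At most four indices satisfy $R_j/2\le|\lambda|\le4R_j$, and their terms in (\ref{adm}) are controlled by (\ref{Psi}). For the others use $c_jn_j^{1-p}\le\eps_jm_*(R_j)$ and (\ref{tail}). Thus the $c_j$ are admissible. Since $q-\alpha-1=(1-\kappa)(p-1-\alpha)$,
$$c_jS_j\gtrsim\eps_j^{1-\kappa}\,\frac{[R_j]^{a,b}}{[R_j]^{a_*,b_*}} .$$
As $\sum_j\eps_j^{1-\kappa}=\infty$, we must have $a>a_*$ and $b<b_*$.

\medskip\noindent\emph{Step 5: the constant.} In Lemma \ref{model2} take $R=n^2$ and a single zero $-(1-1/n)$ of order $n\ge2$. Then $|\mathcal B(0)|\ge\frac14$ and $\|M\|\le4n^2$, and there is an eigenvalue of multiplicity $n$ in $[-\frac12,-\frac14]$. If $4n^2\le\omega_0$, this pair satisfies (\ref{num}), and the weight $m_*(n^2)$ is admissible by (\ref{tail}). So (\ref{test}) gives $C\gtrsim n^{1-2t_*}$. Choosing $n\approx\omega_0^{1/2}$ or $n=2$ yields $C\gtrsim\omega_0^{(\frac12-t_*)_+}$.

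If $t=\frac12<p$, use all $n=2^j$ with $4n^2\le\omega_0$, with weights $c_j=2^{-j}$. These are admissible by (\ref{geo}), and we get $C\gtrsim\log\omega_0$. \qed

\subsection{Proof of Corollary \ref{seq}}

Sufficiency follows from Theorem \ref{main}, taking $q=\max(p,1)$ for (ii).

If (A) fails, Step 1 or Step 2 gives a single operator for which $\sum|\Im\lambda|^q$ diverges over eigenvalues accumulating only on a compact subset of $(0,\infty)$. By compactness, the sum diverges in every neighbourhood of some point of this set. We can therefore select a sequence converging to that point along which it diverges.

For (ii), Step 1 covers $a<\frac12$. If $a\le s$ and $a<p$, we repeat Step 3 with $R_j=2^{-j}\le\omega_0/2$, replacing the factor $i$ in the definition of $M$ by $-3$. Each pair is then selfadjoint, with lowest eigenvalue in $[-2R_j,-R_j]$, and (\ref{rankone}) still holds. Since $\inf_jc_j>0$, we obtain a single operator whose negative eigenvalues satisfy $\sum|\lambda|^a=\infty$. \qed

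\section{Proof of the inequalities for Schr\"odinger operators}\label{schrproof}

Under the assumptions of Theorem \ref{schrthm}, it is shown in \cite[Section 4.1]{DHK} that $\|VG(\lambda)\|_p^p$ is at most $C(n,p)\|V\|_{L^p}^p$ times
$$\frac{|\Re\lambda|^{n/2-1}}{|\Im\lambda|^{p-1}}+\frac1{|\Im\lambda|^{\gamma}}\quad\text{if }\Re\lambda>0,\qquad\qquad\frac1{|\lambda|^\gamma}\quad\text{if }\Re\lambda\le0 .$$
Since $\gamma\le p-1$, this gives (\ref{hyp}) with $\alpha=p-1\ge p/2$, $s=t=\gamma$ and $K=C(n,p)\|V\|_{L^p}^p$. We apply Theorem \ref{main} with $q=p$ and $b=\gamma-\tau$, taking $a=\gamma+\tau$ if $\gamma\ge\frac12$ and $a=\frac12$ otherwise. This proves Theorem \ref{schrthm}. \qed

\begin{thebibliography}{99}

\bibitem{BP2} S. B\"ogli, S. Petpradittha, Optimal Lieb--Thirring type inequalities for Schr\"odinger and Jacobi operators with complex potentials, arXiv:2510.02288.

\bibitem{BP} S. B\"ogli, S. Petpradittha, On the discrete spectrum of non-selfadjoint operators with applications to Schr\"odinger operators with complex potentials, arXiv:2602.02359.

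\bibitem{BGK} A. Borichev, L. Golinskii, S. Kupin, A Blaschke-type condition and its application to complex Jacobi matrices, Bull. London Math. Soc. 41 (2009), 117--123.

\bibitem{BGK2} A. Borichev, L. Golinskii, S. Kupin, On zeros of analytic functions satisfying non-radial growth conditions, Rev. Mat. Iberoam. 34 (2018), 1153--1176.

\bibitem{DHK} M. Demuth, M. Hansmann, G. Katriel, On the discrete spectrum of non-selfadjoint operators, J. Funct. Anal. 257 (2009), 2742--2759.

\bibitem{DHK2} M. Demuth, M. Hansmann, G. Katriel, Eigenvalues of non-selfadjoint operators: a comparison of two approaches, Oper. Theory Adv. Appl. 232 (2013), 107--163.

\bibitem{Frank} R. L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials. III, Trans. Amer. Math. Soc. 370 (2018), 219--240.

\bibitem{Hansmann} M. Hansmann, An eigenvalue estimate and its application to non-selfadjoint Jacobi and Schr\"odinger operators, Lett. Math. Phys. 98 (2011), 79--95.

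\bibitem{HK} M. Hansmann, G. Katriel, From spectral theory to bounds on zeros of holomorphic functions, Bull. London Math. Soc. 45 (2013), 103--110.

\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.

\bibitem{LT} E. H. Lieb, W. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{Ransford} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{Simon} B. Simon, Trace Ideals and Their Applications, 2nd ed., American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
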